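\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newdefinition{defi}[thm]{Definition}
\newdefinition{nota}[thm]{Notation}
\newdefinition{exam}[thm]{Example}
\newdefinition{rema}[thm]{Remark}
\newproof{prf}{Proof}

\newcommand{\mt}{\tilde\mu}
\newcommand{\lmm}{\overline\lambda\mu\tilde\mu}
\newcommand{\cut}[2]{\langle #1\mid #2\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\Nat}{\mathbb N}
\newcommand{\sysS}{\mathsf S}
\newcommand{\sysW}{\mathsf W}
\newcommand{\abs}{\mathrm{abs}}

\begin{document}

\begin{frontmatter}
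\title{Union-Intersection Types for Non-Deterministic Classical Cut Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a union-intersection type system for the $\lmm$-calculus that is preserved by unrestricted, non-confluent reduction and types exactly the strongly normalizing expressions. Every derivation evaluates to the length of the longest reduction of its subject. A variant of the system is closed under expansion and characterizes weak normalization.
\end{abstract}
\end{frontmatter}

\section*{Introduction}

The $\lmm$-calculus of Curien and Herbelin \cite{CH} is a term notation for the classical sequent calculus. Its distinctive feature is the critical pair $\cut{\mu\alpha.\,c}{\mt x.\,c'}$, in which each side is ready to consume the other. Priority to the left side yields call-by-value, and priority to the right side yields call-by-name. If neither side has priority, we obtain the non-confluent cut elimination peculiar to classical logic \cite{BB,GLT}. This unrestricted calculus is our subject.

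The intersection type discipline for the lambda calculus has three basic properties. Typeable terms are strongly normalizing, strongly normalizing terms are typeable, and reduction preserves types. Attempts to carry them over to the unrestricted $\lmm$-calculus go back more than twenty years. Dougherty, Ghilezan, and Lescanne proposed several systems and stated a characterization of strong normalization for them \cite{DGL04,DGL05,DGL08}. Van~Bakel then showed that the systems of \cite{DGL05,DGL08} are closed neither under reduction nor under expansion. He recovered subject reduction only by restricting typeability \cite{vB10}; see also the introduction of \cite{vB11}.

Later successes depend on removing the critical pair. Tsukada and Nakazawa treat a polarized calculus and the call-by-value fragment \cite{TN}. Downen, Ariola, and Ghilezan obtain all three properties for call-by-value and for call-by-name \cite{DAG}. For non-deterministic reduction they offer a choice between two systems: one is complete, and the other is sound and preserved by reduction. As far as we know, it has remained open whether a single discipline can have all three properties for the unrestricted calculus. Kesner and Vial note a further gap: the existing system for this calculus provides no measure that decreases under reduction \cite{KV}.

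We settle both problems with a syntax-directed system $\sysS$. We prove the following.
\begin{enumerate}[(1)]
\item Every reduction step preserves typing in $\sysS$ (Thm.~\ref{thm:sr}).
\item An expression is typeable in $\sysS$ if and only if it is strongly normalizing (Thm.~\ref{thm:sn}).
\item Each derivation determines, compositionally, a natural number. This number is exactly the length of the longest reduction of the subject (Thm.~\ref{thm:exact}).
\end{enumerate}
Next we turn to expansion, for which a separate system is unavoidable.
\begin{enumerate}[(1)]
\setcounter{enumi}{3}
\item No system that types exactly the strongly normalizing expressions is closed under expansion, even for steps that erase nothing (Prop.~\ref{prop:nogo}).
\item A variant $\sysW$ is closed under all expansions and characterizes weak normalization (Thm.~\ref{thm:se} and \ref{thm:wn}).
\end{enumerate}

The main change is in the cut rule. We give up the requirement that its two premises have the same type. A type of $\mu\alpha.\,c$ records what $c$ demands of the context that will replace $\alpha$. Dually, a type of $\mt x.\,c'$ records what $c'$ demands of the term that will replace $x$. A cut is accepted when each side has one type whose demands are met by further types of the other side. Thus a single derivation is prepared for both contractions of a critical pair. The same device simplifies the termination proof. Demands are smaller than the types that carry them, so derivations can be interpreted by ordinary functionals of finite type.

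\section{The $\lmm$-calculus}

In this section we fix the calculus and compute the length of the longest reduction by root steps alone.

\subsection{Syntax}

\begin{defi}\label{def:syntax}
The \emph{terms} $u,v$, \emph{contexts} $e$, and \emph{commands} $c$ are defined by
\[
v ::= x \mid \lambda x.\,v \mid \mu\alpha.\,c,\qquad
e ::= \alpha \mid v\cdot e \mid \mt x.\,c,\qquad
c ::= \cut ve .
\]
The symbols $\lambda,\mu,\mt$ are binders, and expressions are identified up to renaming of bound variables. Reduction is the compatible closure of the rules
\[
\begin{array}{lrcll}
(\beta) & \cut{\lambda x.\,v}{u\cdot e} &\to& \cut{u}{\mt x.\,\cut ve} & \text{($x$ not free in $e$)}\\
(\mu) & \cut{\mu\alpha.\,c}{e} &\to& c\{e/\alpha\}\\
(\mt) & \cut{v}{\mt x.\,c} &\to& c\{v/x\}.
\end{array}
\]
\end{defi}

\begin{nota}
Terms and contexts are jointly called \emph{operands} and denoted by $s$. The letter $t$ ranges over all expressions, and $\xi$ over variables of either sort, $x$ or $\alpha$. We write $\xi\in t$ if $\xi$ is free in $t$. The operands $\mu\alpha.\,c$ and $\mt x.\,c$ are called \emph{active}. Bound variables are always chosen fresh.
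\end{nota}

A command is a \emph{redex} if a rule applies to the command as a whole. Such a step is a \emph{root step}, and its result is a \emph{contractum}. A redex has two root steps if both operands are active, and one otherwise. The \emph{garbage} of a root step is the operand that it discards, if any. This is $e$ in rule $(\mu)$ when $\alpha\notin c$, and $v$ in rule $(\mt)$ when $x\notin c$.

\subsection{Longest reductions}

Let $\ell(t)\in\Nat\cup\{\infty\}$ be the supremum of the lengths of the reduction sequences from $t$. An expression has finitely many one-step reducts. By K\"onig's lemma, therefore, $t$ is strongly normalizing if and only if $\ell(t)<\infty$.

The \emph{cost} of a root step with contractum $c'$ is $\ell(c')+\ell(s)$ if the step has garbage $s$, and $\ell(c')$ otherwise. The next lemma is a quantitative form of the fundamental lemma of perpetuality \cite{RSSX}. Related inversion lemmas for symmetric calculi are used in \cite{DN}.

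\begin{lem}\label{lem:perp}
The following hold in $\Nat\cup\{\infty\}$.
\begin{enumerate}[(1)]
\item $\ell(\xi)=0$, \ $\ell(\lambda x.\,v)=\ell(v)$, \ $\ell(\mu\alpha.\,c)=\ell(\mt x.\,c)=\ell(c)$, and $\ell(v\cdot e)=\ell(v)+\ell(e)$.
\item If $\cut ve$ is not a redex, then $\ell(\cut ve)=\ell(v)+\ell(e)$.
\item If $\cut ve$ is a redex, then $\ell(\cut ve)$ is one plus the largest cost of its root steps.
\end{enumerate}
\end{lem}

\begin{prf}
Reduction never changes the outermost constructor of an operand. This gives (1). It also shows that steps inside $v$ and $e$ do not change the set of rules applicable at the root of $\cut ve$, which gives (2).

We show (3). Given a root step, we may first reduce its garbage, then take the step, and then reduce the contractum. Hence $\ell(\cut ve)$ is at least one plus the cost.

Conversely, take a finite reduction from $\cut ve$. We may assume that it contains a root step, appending one if necessary. Before the first root step, it takes $m$ steps from $v$ to some $v'$ and $n$ steps from $e$ to some $e'$. After that root step, it takes $k$ steps. We claim that $m+n+k$ is at most the cost of the root step of $\cut ve$ by the same rule.

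Suppose that the rule is $(\mu)$, with $v=\mu\alpha.\,c$ and $v'=\mu\alpha.\,c'$. If $\alpha\in c$, then $c\{e/\alpha\}$ reduces to $c\{e'/\alpha\}$ in at least $n$ steps, and from there to $c'\{e'/\alpha\}$ in $m$ steps. So $m+n+k\le\ell(c\{e/\alpha\})$. If $\alpha\notin c$, then $\alpha\notin c'$, and we have $m+k\le\ell(c)$ and $n\le\ell(e)$. Rule $(\mt)$ is symmetric. For rule $(\beta)$, the contractum of $\cut ve$ reduces to the contractum of $\cut{v'}{e'}$ in $m+n$ steps.
\qed
\end{prf}

In the lambda calculus, expanding a non-erasing head step preserves strong normalization. This fails here, whatever type system we choose.

\begin{prop}\label{prop:nogo}
There is a redex with normal operands and without garbage, such that one contractum is strongly normalizing and the other is not. Hence no system that types exactly the strongly normalizing expressions is closed under the expansion of root steps without garbage.
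\end{prop}

\begin{prf}
Let $z$ and $\gamma$ be free variables, and put
\[
\delta=\lambda x.\,\mu\alpha.\,\cut x{x\cdot\alpha},\qquad
a=\lambda x.\,\mu\alpha.\,\cut x{z\cdot\delta\cdot\alpha},\qquad
b=\lambda x.\,\delta .
\]
For a context $e'$, let $C[e']=\cut z{(\mu\alpha_1.\,\cut a{e'})\cdot(\mu\alpha_2.\,\cut b{e'})\cdot\gamma}$. The redex is $\cut ve$, where $v=\mu\alpha.\,C[\alpha]$ and $e=\mt x.\,\cut x{x\cdot\gamma}$.

The first contractum is $C[e]$. We have
\[
\begin{array}{l}
\cut ae\to\cut a{a\cdot\gamma}\to^3\cut a{z\cdot\delta\cdot\gamma}\to^3\cut z{z\cdot\delta\cdot\delta\cdot\gamma},\\[2pt]
\cut be\to\cut b{b\cdot\gamma}\to^2\cut\delta\gamma .
\end{array}
\]
Each of these steps is the only root step of its source. The only garbage is the normal term $b$, and both sequences end in normal forms. So $\ell(C[e])=10$ by Lem.~\ref{lem:perp}.

The second contractum is $\cut v{v\cdot\gamma}$. It reduces to $C[v\cdot\gamma]$, which contains
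\[
\cut a{v\cdot\gamma}\to^3\cut v{z\cdot\delta\cdot\gamma}\to C[z\cdot\delta\cdot\gamma].
\]
The last command contains $\cut b{z\cdot\delta\cdot\gamma}$. This reduces to $\cut\delta{\delta\cdot\gamma}$, which reduces to itself in three steps.
\qed
\end{prf}

\section{Characterization of Strong Normalization}

We define system $\sysS$, verify subject reduction, and show that it types exactly the strongly normalizing expressions.

\subsection{The type discipline}

\begin{defi}\label{def:types}
\emph{Term types} $P$ and \emph{context types} $N$ are defined by
\[
P ::= \iota \mid \cP\to\cN \mid \up\cN,\qquad
N ::= \iota \mid \cP\to\cN \mid \dn\cP .
\]
Here $\cP$ (also $\cQ,\cU$) ranges over non-empty finite sets of term types, and $\cN$ (also $\cE,\cK$) over non-empty finite sets of context types. We use $A$ and $\cA$ for either sort. The types $\up\cN$ and $\dn\cP$ are \emph{active}, and the others are \emph{inert}. The \emph{demand} of a type is
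\[
\partial(\up\cN)=\cN,\qquad \partial(\dn\cP)=\cP,\qquad \partial A=\emptyset\quad\text{for inert $A$}.
\]
\end{defi}

The type $\up\{N_1,\dots,N_n\}$ plays the role of a union. It is given to a term that may return in any of $n$ ways. Dually, $\dn\{P_1,\dots,P_n\}$ is given to a context that expects a term of the intersection of the $P_i$.

\begin{defi}\label{def:perp}
We write $\cP\perp\cN$ if there are $P\in\cP$ and $N\in\cN$ such that
\begin{enumerate}[(i)]
\item $\partial P\subseteq\cN$ and $\partial N\subseteq\cP$;
\item if $P$ and $N$ are both arrow types, then $P=N$.
\end{enumerate}
For each $\cP\perp\cN$ we fix one such $(P,N)$ and call it the \emph{principal pair}.
\end{defi}

The relation $\perp$ is \emph{monotone}: it is preserved when either set is enlarged.

\begin{defi}\label{def:rules}
An \emph{environment} $\Gamma$ is a finite set of assumptions $x:P$ and $\alpha:N$. A variable may have several assumptions. The judgments are $\Gamma\vdash s:A$ and $\Gamma\vdash c$. We write $\Gamma\vdash s:\cA$ for the family of judgments $\Gamma\vdash s:A$ with $A\in\cA$. For $\xi$ not occurring in $\Gamma$, the environment $\Gamma,\xi:\cA$ adds the assumption $\xi:A$ for every $A\in\cA$. The rules of $\sysS$ are
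\[
\frac{(\xi:A)\in\Gamma}{\Gamma\vdash\xi:A}
\qquad\qquad
\frac{\Gamma\vdash v:\cP\qquad\Gamma\vdash e:\cN\qquad\cP\perp\cN}{\Gamma\vdash\cut ve}
\]
\[
\frac{\Gamma,\alpha:\partial P\vdash c}{\Gamma\vdash\mu\alpha.\,c:P}
\qquad\qquad
\frac{\Gamma,x:\partial N\vdash c}{\Gamma\vdash\mt x.\,c:N}
\qquad\qquad
\frac{\Gamma\vdash u:\cU\qquad\Gamma\vdash e:\cE}{\Gamma\vdash u\cdot e:\cU\to\cE}
\]
\[
\frac{[\ \Gamma,x:\partial K\vdash v:\cQ_K\qquad\cQ_K\perp\cE\ ]_{K\in\cK}\qquad\cU\perp\cK}{\Gamma\vdash\lambda x.\,v:\cU\to\cE}
\]
where $P$, $N$, and all members of $\cK$ are active. An expression is \emph{typeable} if it is the subject of a derivable judgment.
\end{defi}

Each constructor has one rule, and the side conditions mention only types. In particular, active operands have only active types, while $\lambda x.\,v$ and $u\cdot e$ have only arrow types. Variables may have any type.

\begin{exam}
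Let $v=\mu\alpha.\,\cut z\alpha$, $e=\mt x.\,\cut x\gamma$, and $\Gamma=\{z:\iota,\ \gamma:\iota\}$. Then $v$ has type $P_0=\up\{\iota\}$ and $e$ has type $N_0=\dn\{\iota\}$. These types do not justify the cut, since neither operand has type $\iota$. However, $v$ also has type $\up\{N_0\}$ and $e$ also has type $\dn\{P_0\}$. We obtain $\Gamma\vdash\cut ve$ from $\{\up\{N_0\},P_0\}\perp\{\dn\{P_0\},N_0\}$. The types $\up\{N_0\}$ and $N_0$ serve the $(\mu)$-step, and the other two serve the $(\mt)$-step.
\end{exam}

\subsection{Subject reduction}

Below, $t:J$ stands for $s:A$ if $t$ is an operand $s$, and for $c$ if $t$ is a command $c$.

\begin{lem}\label{lem:subst}
Let $\xi$ not occur in $\Gamma$, and let $s$ be an operand of the sort of $\xi$.
\begin{enumerate}[(1)]
\item A derivable judgment remains derivable if we add assumptions, or remove assumptions on variables that are not free in its subject.
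\item If $\Gamma,\xi:\cA\vdash t:J$ and $\Gamma\vdash s:\cA$, then $\Gamma\vdash t\{s/\xi\}:J$.
\item If $\Gamma\vdash t\{s/\xi\}:J$, there is a finite, possibly empty, set $\cA$ such that $\Gamma,\xi:\cA\vdash t:J$ and $\Gamma\vdash s:\cA$.
\end{enumerate}
\end{lem}

\begin{prf}
(1) is immediate by induction on derivations. For (2), replace each axiom for $\xi:A$ with the derivation of $s:A$, weakened by (1).

We prove (3) by induction on $t$. If $t=\xi$, let $\cA$ consist of the type in $J$. If $t$ is another variable, let $\cA$ be empty. Otherwise $t$ and $t\{s/\xi\}$ have the same outermost constructor. We apply the induction hypothesis to each premise of the last rule and let $\cA$ be the union of the resulting sets. A variable bound by that rule is not free in $s$, so (1) removes its assumptions from the judgments on $s$. We weaken the premises to $\xi:\cA$ and apply the same rule again.
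\qed
\end{prf}

\begin{lem}\label{lem:beta}
Suppose $x\notin e$. The operands $\lambda x.\,v$ and $u\cdot e$ have a common arrow type in $\Gamma$ if and only if $\Gamma\vdash\cut u{\mt x.\,\cut ve}$.
\end{lem}

\begin{prf}
Let $\cU\to\cE$ be a common type. Then $u:\cU$ and $e:\cE$ hold in $\Gamma$. Take $\cK$ and $\cQ_K$ from the rule for $\lambda$. For each $K\in\cK$, a cut on $\cQ_K\perp\cE$ gives $\Gamma,x:\partial K\vdash\cut ve$. Hence $\Gamma\vdash\mt x.\,\cut ve:\cK$, and we conclude by a cut on $\cU\perp\cK$.

Conversely, a derivation of the command provides $u:\cU$ and $\mt x.\,\cut ve:\cK$ with $\cU\perp\cK$. Each $K\in\cK$ is active. Its premise provides $v:\cQ_K$ and $e:\cE_K$ in the environment $\Gamma,x:\partial K$, with $\cQ_K\perp\cE_K$. Let $\cE$ be the union of the $\cE_K$. Monotonicity gives $\cQ_K\perp\cE$, and $x\notin e$ gives $\Gamma\vdash e:\cE$. So both operands have type $\cU\to\cE$.
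\qed
\end{prf}

\begin{thm}\label{thm:sr}
If $\Gamma\vdash t:J$ holds in $\sysS$ and $t\to t'$, then $\Gamma\vdash t':J$ holds.
\end{thm}

\begin{prf}
We use induction on the position of the redex. For a step inside an immediate subexpression, we apply the induction hypothesis to all premises on that subexpression. The side conditions are unaffected.

For a root step of $\cut ve$, let the cut be on $\cP\perp\cN$ with principal pair $(P,N)$. If $v=\mu\alpha.\,c$, then $\Gamma,\alpha:\partial P\vdash c$. Since $\partial P\subseteq\cN$, we also have $\Gamma\vdash e:\partial P$. Hence $\Gamma\vdash c\{e/\alpha\}$ by Lem.~\ref{lem:subst}, (2). Rule $(\mt)$ is symmetric, using $\partial N\subseteq\cP$. For rule $(\beta)$, both $P$ and $N$ are arrow types. They are therefore equal, and Lem.~\ref{lem:beta} applies.
\qed
\end{prf}

\subsection{Completeness}

By Prop.~\ref{prop:nogo}, we cannot expand one step at a time. We can, however, expand all root steps of a redex together.

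\begin{lem}\label{lem:expand}
Let $\cut ve$ be a redex, and let $\Gamma$ contain $\xi:\iota$ for each of its free variables $\xi$. Suppose that $v$ and $e$ have types in $\Gamma$, and that $\Gamma\vdash c'$ holds for every contractum $c'$. Then $\Gamma\vdash\cut ve$.
\end{lem}

\begin{prf}
For a $(\beta)$-redex, Lem.~\ref{lem:beta} gives a common arrow type $A$, and $\{A\}\perp\{A\}$ holds.

Otherwise at least one operand is active. We choose a type $P$ of $v$ such that $\Gamma\vdash e:\partial P$. If $v$ is not active, it has an inert type, which we take as $P$. If $v=\mu\alpha.\,c$, we apply Lem.~\ref{lem:subst}, (3), to the contractum $c\{e/\alpha\}$. This gives a set $\cN$ with $\Gamma,\alpha:\cN\vdash c$ and $\Gamma\vdash e:\cN$. We make $\cN$ non-empty by adding a type of $e$, and put $P=\up\cN$.

Symmetrically, we choose a type $N$ of $e$ such that $\Gamma\vdash v:\partial N$. At least one of $P$ and $N$ is active. Hence $\{P\}\cup\partial N\perp\{N\}\cup\partial P$, and the cut rule applies.
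\qed
\end{prf}

\begin{prop}\label{prop:complete}
Every strongly normalizing expression $t$ is typeable in $\sysS$.
\end{prop}

\begin{prf}
We use induction on $\ell(t)$, with a subsidiary induction on the size of $t$. The hypothesis applies to the immediate subexpressions of $t$, and to its contracta if $t$ is a redex. By weakening, all of these are typed in one environment $\Gamma$. We may assume that $\Gamma$ contains $\xi:\iota$ for each free variable of $t$, and also for the variable bound at the root of $t$, if there is one.

The cases of a variable and of $u\cdot e$ are immediate. The term $\mu\alpha.\,c$ has type $\up\cN$, where $\cN$ is the set of types that $\Gamma$ assigns to $\alpha$. The case of $\mt x.\,c$ is symmetric.

For $\lambda x.\,v$, let $P$ be a type of $v$, and let $\cU$ be the set of types that $\Gamma$ assigns to $x$. Put $\cK=\{\dn\cU\}$ and $\cE=\{\iota\}\cup\partial P$. The pair $(P,\iota)$ witnesses $\{P\}\perp\cE$. Since $\iota\in\cU$, the pair $(\iota,\dn\cU)$ witnesses $\cU\perp\cK$. So $\lambda x.\,v$ has type $\cU\to\cE$.

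If $t$ is a command and not a redex, then neither operand is active and one of them is a variable. This variable has type $\iota$ and the other operand has an inert type, so the cut rule applies. If $t$ is a redex, we use Lem.~\ref{lem:expand}.
\qed
\end{prf}

\subsection{Evaluation of derivations}

We turn to soundness. Following the idea of Gandy \cite{Gandy} and de~Vrijer \cite{deV} for the simply typed lambda calculus, we interpret an operand by a pair. The first component is the length of its own longest reduction. The second describes its behavior in a cut. A special element $*$ stands for a variable that is never replaced.

\begin{defi}\label{def:dom}
We define sets $D^+(P)$ and $D^-(N)$ by induction on types:
\[
\begin{array}{l}
D^+(\iota)=D^-(\iota)=\{*\},\\[2pt]
D^+(\up\cN)=\{*\}\cup\bigl(\Nat\times[D^-(\cN)\to\Nat]\bigr),\\[2pt]
D^-(\dn\cP)=\{*\}\cup\bigl(\Nat\times[D^+(\cP)\to\Nat]\bigr),\\[2pt]
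D^+(\cU\to\cE)=\{*\}\cup\bigl(\Nat\times[D^+(\cU)\times D^-(\cE)\to\Nat]\bigr),\\[2pt]
D^-(\cU\to\cE)=\{*\}\cup\bigl(\Nat\times(D^+(\cU)\times D^-(\cE))\bigr).
\end{array}
\]
Here $[X\to Y]$ is the set of all functions, and $D^\pm(\cA)=\prod_{A\in\cA}D^\pm(A)$. We write an element $p\ne*$ as $(|p|,p^\sharp)$, and put $|{*}|=0$. For a family $a\in D^\pm(\cA)$, we put $|a|=\max_{A\in\cA}|a_A|$. The constant family with value $*$ is also written $*$.
\end{defi}

\begin{defi}\label{def:star}
Let $\cP\perp\cN$ have principal pair $(P,N)$, and let $d\in D^+(\cP)$ and $k\in D^-(\cN)$. We form a list $L$ of numbers, consisting of
\begin{enumerate}[(i)]
\item $d_P^\sharp(k{\restriction}\partial P)$, if $P$ is active and $d_P\ne*$;
\item $k_N^\sharp(d{\restriction}\partial N)$, if $N$ is active and $k_N\ne*$;
\item $d_P^\sharp(k_N^\sharp)$, if $P$ and $N$ are arrow types and neither $d_P$ nor $k_N$ is $*$.
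\end{enumerate}
These numbers are well defined by Def.~\ref{def:perp}. We put
\[
d\star k=
\begin{cases}
1+\max L &\text{if $L$ is non-empty},\\
|d_P|+|k_N| &\text{otherwise}.
\end{cases}
\]
For a function $F:D^\pm(\cA)\to\Nat$, a variable $\xi$, and an expression $t$, we put
\[
\abs_{\xi,t}(F)=
\begin{cases}
(F(*),\ F) &\text{if $\xi\in t$},\\
(F(*),\ a\mapsto F(a)+|a|) &\text{if $\xi\notin t$}.
\end{cases}
\]
\end{defi}

\begin{defi}\label{def:value}
A \emph{valuation} $\rho$ for $\Gamma$ assigns an element of $D^\pm(A)$ to each assumption $\xi:A$ of $\Gamma$. Under $\rho$, a derivation of $\Gamma\vdash s:A$ has a \emph{value} in $D^\pm(A)$, and a derivation of $\Gamma\vdash c$ has a value in $\Nat$. When the derivation is understood, we denote its value by $\sem t\rho$, where $t$ is the subject. A family of premises has a family of values. With the notation of Def.~\ref{def:rules}, the definition is
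\[
\begin{array}{rcl}
\sem\xi\rho&=&\rho(\xi:A),\\[2pt]
\sem{\cut ve}\rho&=&\sem v\rho\star\sem e\rho,\\[2pt]
\sem{\mu\alpha.\,c}\rho&=&\abs_{\alpha,c}\bigl(k\mapsto\sem c\rho[\alpha:=k]\bigr),\\[2pt]
\sem{\mt x.\,c}\rho&=&\abs_{x,c}\bigl(d\mapsto\sem c\rho[x:=d]\bigr),\\[2pt]
\sem{u\cdot e}\rho&=&\bigl(|\sem u\rho|+|\sem e\rho|,\ (\sem u\rho,\sem e\rho)\bigr),\\[2pt]
\sem{\lambda x.\,v}\rho&=&\bigl(\max_{K\in\cK}|\sem v_K\rho[x:=*]|,\ \varphi\bigr).
\end{array}
\]
In the last clause, $\sem v_K$ refers to the premises $v:\cQ_K$, and
\[
\varphi(d,k)=d\star\Bigl(\abs_{x,v}\bigl(a\mapsto\sem v_K\rho[x:=a]\star k\bigr)\Bigr)_{K\in\cK}.
\]
\end{defi}

\begin{lem}\label{lem:value}
The constructions on derivations given above act on values as follows.
\begin{enumerate}[(1)]
\item Adding or removing assumptions as in Lem.~\ref{lem:subst}, (1), does not change the value.
\item The derivation built in Lem.~\ref{lem:subst}, (2), has value $\sem t\rho[\xi:=\sem s\rho]$.
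\item Suppose that derivations of $\lambda x.\,v$ and $u\cdot e$ at a common arrow type have values $p$ and $q$. Then the derivation of $\cut u{\mt x.\,\cut ve}$ built in Lem.~\ref{lem:beta} has value $p^\sharp(q^\sharp)$.
\end{enumerate}
\end{lem}

\begin{prf}
(1) and (2) follow by induction on derivations. In (2), substituting $s$ for $\xi$ does not change whether a bound variable occurs in its scope. So the same case of $\abs$ is used on both sides. For (3), unfolding the value of the constructed derivation gives $\varphi(\sem u\rho,\sem e\rho)$. Here we use (1) for $e$, and the fact that $x\in\cut ve$ is equivalent to $x\in v$.
\qed
\end{prf}

The \emph{neutral} valuation assigns $*$ to every assumption. Let $p$ be the value of a derivation $\pi$ under the neutral valuation. The \emph{weight} $w(\pi)$ is $|p|$ if the subject is an operand, and $p$ if it is a command.

\begin{thm}\label{thm:exact}
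Every derivation $\pi$ in $\sysS$ with subject $t$ satisfies $w(\pi)=\ell(t)$.
\end{thm}

\begin{prf}
We use induction on $w(\pi)$, with a subsidiary induction on the size of $t$. All values below are taken under the neutral valuation.

A variable has weight $0$. Let $t$ be any other operand. By Def.~\ref{def:value}, every premise has weight at most $w(\pi)$, and its subject is smaller than $t$. So the weight of each premise is $\ell$ of its subject. All families of premises are non-empty, and the claim follows from Lem.~\ref{lem:perp}, (1).

Now let $t=\cut ve$, with principal pair $(P,N)$ and with families of values $d$ and $k$ for the premises. A derivation for an operand has value $*$ exactly when the operand is a variable. Recall also that the constructor of any other operand determines the shape of its types. Therefore clauses (i), (ii), and (iii) of Def.~\ref{def:star} apply exactly when rules $(\mu)$, $(\mt)$, and $(\beta)$, respectively, apply at the root of $t$.

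If $t$ is not a redex, then $w(\pi)=|d_P|+|k_N|$. The subsidiary hypothesis gives $|d_P|=\ell(v)$ and $|k_N|=\ell(e)$, and Lem.~\ref{lem:perp}, (2), applies.

If $t$ is a redex, then $w(\pi)=1+\max L$. By Lem.~\ref{lem:perp}, (3), it suffices to show that each entry of $L$ is the cost of the corresponding root step. Let $\pi'$ be the derivation of the contractum built in Thm.~\ref{thm:sr}.

For rule $(\beta)$, the entry is $w(\pi')$ by Lem.~\ref{lem:value}, (3). For rule $(\mu)$ with $v=\mu\alpha.\,c$, Lem.~\ref{lem:value}, (2), shows that the entry is
\[
w(\pi')\quad\text{if $\alpha\in c$},\qquad\qquad
w(\pi')+|k{\restriction}\partial P|\quad\text{if $\alpha\notin c$}.
\]
In all these cases $w(\pi')<w(\pi)$. So $w(\pi')$ is $\ell$ of the contractum by the induction hypothesis. If $\alpha\notin c$, the premises $e:N'$ with $N'\in\partial P$ also have weights less than $w(\pi)$. Each of these weights is therefore $\ell(e)$, and $|k{\restriction}\partial P|=\ell(e)$ since $\partial P$ is non-empty. Thus the entry is the cost. Rule $(\mt)$ is symmetric.
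\qed
\end{prf}

\begin{thm}\label{thm:sn}
An expression of the $\lmm$-calculus is typeable in $\sysS$ if and only if it is strongly normalizing.
\end{thm}

\begin{prf}
A typeable expression has finite $\ell$ by Thm.~\ref{thm:exact}. The converse is Prop.~\ref{prop:complete}.
\qed
\end{prf}

\begin{rema}
Theorem~\ref{thm:exact} holds for all derivations, in all environments. No minimal derivation has to be selected, and intersections are idempotent. Together with Thm.~\ref{thm:sr}, it shows that the weight strictly decreases along every reduction step.
\end{rema}

\section{Characterization of Weak Normalization}

The cut rule of $\sysS$ requires that both sides be satisfied. If we require only that one side be satisfied, we obtain closure under expansion instead.

\subsection{The type discipline and subject expansion}

\begin{defi}\label{def:W}
System $\sysW$ is obtained from $\sysS$ by the following changes.
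\begin{enumerate}[(1)]
\item Sets of types may be empty.
\item We add an atom $o$ to both sorts. It counts as active, with $\partial o=\{\iota,o\}$.
\item The relation $\cP\perp\cN$ now means that one of the following holds:
\begin{enumerate}[(a)]
\item $\up\cN'\in\cP$ for some $\cN'\subseteq\cN$;
\item $\dn\cP'\in\cN$ for some $\cP'\subseteq\cP$;
\item some arrow type belongs to both $\cP$ and $\cN$;
\item $\iota$ belongs to one of the two sets and $o$ to the other.
\end{enumerate}
\item We add the rules
\[
\frac{\Gamma,x:\{\iota,o\}\vdash v:o}{\Gamma\vdash\lambda x.\,v:o}
\qquad\qquad
\frac{\Gamma\vdash u:o\qquad\Gamma\vdash e:o}{\Gamma\vdash u\cdot e:o}.
\]
\end{enumerate}
\end{defi}

Lemmata \ref{lem:subst} and \ref{lem:beta} hold for $\sysW$ with the same proofs. Indeed, these proofs use only that the premises of a rule concern the immediate subexpressions, that $\perp$ is monotone, and that $\mt x.\,c$ has only active types.

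\begin{thm}\label{thm:se}
If $t\to t'$ and $\Gamma\vdash t':J$ holds in $\sysW$, then $\Gamma\vdash t:J$ holds.
\end{thm}

\begin{prf}
Inner steps are treated as in Thm.~\ref{thm:sr}. For a root step by $(\beta)$, we use Lem.~\ref{lem:beta} and clause (c). For a root step $\cut{\mu\alpha.\,c}e\to c\{e/\alpha\}$, Lem.~\ref{lem:subst}, (3), gives a set $\cN$ with $\Gamma\vdash\mu\alpha.\,c:\up\cN$ and $\Gamma\vdash e:\cN$. Clause (a) gives $\{\up\cN\}\perp\cN$. Rule $(\mt)$ is symmetric.
\qed
\end{prf}

\subsection{Soundness and completeness}

Soundness is a reducibility argument of the usual kind.

\begin{defi}
We associate a set $R^+(P)$ of terms with each term type, and a set $R^-(N)$ of contexts with each context type. We put $R^\pm(\cA)=\bigcap_{A\in\cA}R^\pm(A)$, which is the set of all operands of the sort if $\cA$ is empty. For a set $X$ of operands of one sort, $X^\circ$ is the set of operands of the other sort whose cut with every member of $X$ is weakly normalizing. The set $R^\pm(\iota)$ consists of the variables, and $R^\pm(o)$ of the weakly normalizing operands. The remaining cases are
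\[
\begin{array}{ll}
R^+(\up\cN)=R^-(\cN)^\circ, & R^-(\cU\to\cE)=\{u\cdot e\mid u\in R^+(\cU),\ e\in R^-(\cE)\},\\[2pt]
R^-(\dn\cP)=R^+(\cP)^\circ,\qquad & R^+(\cU\to\cE)=R^-(\cU\to\cE)^\circ .
\end{array}
\]
\end{defi}

\begin{lem}\label{lem:red}
The following hold in $\sysW$.
\begin{enumerate}[(1)]
\item If $\cP\perp\cN$, $v\in R^+(\cP)$, and $e\in R^-(\cN)$, then $\cut ve$ is weakly normalizing.
\item Let $N$ be active. If $c\{u/x\}$ is weakly normalizing for all $u\in R^+(\partial N)$, then $\mt x.\,c\in R^-(N)$. The symmetric statement holds for $\mu\alpha.\,c$.
\item Suppose $\Gamma\vdash t:J$. Let $\theta$ be a substitution such that $\xi\theta\in R^\pm(A)$ for each $\xi:A$ in $\Gamma$. If $t$ is an operand typed by $A$, then $t\theta\in R^\pm(A)$. If $t$ is a command, then $t\theta$ is weakly normalizing.
\end{enumerate}
\end{lem}

\begin{prf}
(1) Clauses (a), (b), and (c) are immediate from the definition. For (d), assume by symmetry that $v$ is a variable $y$ and that $e$ has a normal form $e'$. If $e'$ is not active, then $\cut y{e'}$ is normal. If $e'=\mt x.\,c$, then $\cut y{e'}$ reduces to $c\{y/x\}$. This is normal, since replacing a variable with a variable creates no redex.

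(2) For $N=\dn\cP$, use one $(\mt)$-step. For $N=o$, take $u=x$.

(3) We use induction on the derivation. The cut rule follows from (1), and the rules for active operands from (2). The axiom and the two rules for $u\cdot e$ are immediate. For $\lambda x.\,v:o$, extend $\theta$ by sending $x$ to itself.

It remains to treat $\lambda x.\,v:\cU\to\cE$. Let $u\in R^+(\cU)$ and $e\in R^-(\cE)$, and choose $x$ fresh for $e$ and $\theta$. For $K\in\cK$ and $u'\in R^+(\partial K)$, the induction hypothesis gives $v\theta\{u'/x\}\in R^+(\cQ_K)$. So $\cut{v\theta}e\{u'/x\}$ is weakly normalizing by (1). Hence $\mt x.\,\cut{v\theta}e\in R^-(\cK)$ by (2). Applying (1) to $\cU\perp\cK$, we see that $\cut u{\mt x.\,\cut{v\theta}e}$ is weakly normalizing. This command is the contractum of $\cut{\lambda x.\,v\theta}{u\cdot e}$.
\qed
\end{prf}

\begin{thm}\label{thm:wn}
Let $\Gamma_t$ assign $\iota$ and $o$ to every free variable of $t$. An operand $s$ is weakly normalizing if and only if $\Gamma_s\vdash s:o$ holds in $\sysW$. A command $c$ is weakly normalizing if and only if $\Gamma_c\vdash c$ holds in $\sysW$.
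\end{thm}

\begin{prf}
The if-parts follow from Lem.~\ref{lem:red}, (3), with the identity substitution.

For the converse, we first derive the judgments for normal expressions, by structural induction. Each form of operand has a rule concluding $o$, and the rules for binders assign $\iota$ and $o$ to the bound variable. In a normal command one operand is a variable, so clause (d) applies. Now let $t$ reduce to a normal form $t'$. The free variables of $t'$ are among those of $t$, so the judgment for $t'$ holds in $\Gamma_t$. Theorem~\ref{thm:se} transfers it to $t$.
\qed
\end{prf}

\section{Conclusion}

We have given a union-intersection discipline for the unrestricted $\lmm$-calculus that is sound and complete for strong normalization and is preserved by reduction. Its derivations compute the exact length of the longest reduction. A second system is closed under expansion and characterizes weak normalization. Our results concern the three rules of Def.~\ref{def:syntax}; we have not treated $\eta$-rules.

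We close with a review of related work. The equivalence of typeability and strong normalization was first stated for this calculus in \cite{DGL04,DGL08}. What is new in Thm.~\ref{thm:sn} is that it holds in a system with subject reduction. Van~Bakel's system with top and bottom types is closed under expansion \cite{vB10}. He concludes that closure under both reduction and expansion is unachievable in symmetric calculi \cite{vB11}. Our results agree with this. By Lafont's example \cite[Appendix~B]{GLT}, any two commands are contracta of one critical pair, so a system with both closure properties cannot distinguish commands. Proposition~\ref{prop:nogo} shows that the obstruction for strong normalization does not depend on erasure. Lemma~\ref{lem:expand} is the form of expansion that survives.

Our active types are negations in the sense of continuation semantics. Reading typing rules off a continuation semantics or a translation is the method of van~Bakel, Barbanera, and de'Liguoro for the $\lambda\mu$-calculus \cite{BBL}, of Hasegawa for its call-by-value version \cite{Has}, and of Tsukada and Nakazawa \cite{TN}. In those settings the translation fixes which side of a cut acts on the other, whereas $\sysS$ keeps both actions. Typing both branches of a non-deterministic choice, or only one, is familiar from filter models of concurrent lambda calculi \cite{DLP}. At a critical pair the branches arise only by substitution, and the demands in Def.~\ref{def:perp} make the requirement compositional.

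For simple types, strong normalization of symmetric calculi was proved by candidates defined as fixed points \cite{BB,Pol}, and arithmetically by David and Nour \cite{DN}. Exact reduction lengths for the lambda calculus are obtained from non-idempotent types by Bernadet and Graham-Lengrand \cite{BL}. Kesner and Vial give upper bounds for the $\lambda\mu$-calculus \cite{KV}. A decreasing measure for idempotent intersection types in the lambda calculus is given by Barenbaum, Ronchi Della Rocca, and Sottile \cite{BRS}. The last three works concern confluent calculi.

\end{document}
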